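\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{subconstruction}{Subconstruction}[definition]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\nx}{{\nwarrow\hspace{-1em}\nearrow}}
\newcommand{\GMT}{\mathrm{GMT}}
\newcommand{\CMT}{\mathrm{CMT}}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\SSYT}{\mathrm{SSYT}}
\newcommand{\TW}{\mathrm{TW}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\pa}{par}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Sign-free bijections between decorated alternating sign matrices\\ and plane partitions}
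\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inoue constructed a signed bijection, compatible with $n+3$ statistics, between arrowed monotone triangles and a signed union of sets of Gelfand-Tsetlin patterns.
We remove all cancellation from this result, for every strictly increasing bottom row, by means of an insertion algorithm of Robinson-Schensted-Knuth type.
It follows that the modified Robbins polynomials are Schur positive, with an explicit rule for the coefficients.
For alternating sign matrices we obtain sign-free, polynomial-time bijections proving two theorems of Fischer and Schreier-Aigner: the $(n+3)$-statistic ASM-DPP relation, and the Schur expansion over totally symmetric plane partitions.
For every $m\ge2$ we also obtain such a bijection between alternating sign matrices with $m$-coloured $-1$'s and descending plane partitions with $m$-coloured special parts.
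One application of the involution principle then gives a bijection $\mathrm{ASM}_n\to\mathrm{DPP}_n$ compatible with all four statistics of Behrend, Di Francesco and Zinn-Justin.
\end{abstract}

\tableofcontents

\section{Introduction}
An alternating sign matrix (ASM) of rank $n$ is an $n\times n$ matrix in which the nonzero entries of every row and every column read $1,-1,1,\ldots,-1,1$. Our running example is
\begin{equation}\label{ex}
\begin{pmatrix}0&1&0&0\\1&-1&0&1\\0&1&0&0\\0&0&1&0\end{pmatrix}.
\end{equation}
These matrices are equinumerous with the descending plane partitions (DPPs) of rank $n$ \cite{And,Zeil,Kupe}.
Mills, Robbins and Rumsey \cite{MRR} conjectured that the two sets even carry three jointly equidistributed statistics. Behrend, Di Francesco and Zinn-Justin proved this and added a fourth \cite{BFZ1,BFZ2}.
The ASM-DPP bijection problem asks for a combinatorial explanation.

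Bijections are known in the case of permutation matrices \cite{Ayyer,Striker,Fulmek}.
In general, Fischer and Konvalinka \cite{FK1,FK2} used signed sets and signed bijections (\emph{sijections}) to build a bijection between $\mathrm{ASM}_n\times\mathrm{DPP}_{n-1}$ and $\mathrm{DPP}_n\times\mathrm{ASM}_{n-1}$.
A recent preprint of Schlosser \cite{Sch} announces a local bijection respecting the three statistics of \cite{MRR}. We have not verified it and make no use of it.

Many more statistics appear once the matrices are decorated.
Fischer and Schreier-Aigner \cite{AF} introduced arrowed monotone triangles, with $n+3$ statistics, and proved that for the bottom row $(1,\ldots,n)$ they have the same generating function as certain set-valued plane partitions.
In \cite{AF2} they expanded a closely related generating function in Schur polynomials indexed by totally symmetric plane partitions.
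Both proofs are algebraic, and both papers raise the question of a bijection.
The closest bijective result is that of Inoue \cite[Section 5.6]{Inoue}. Writing $\GMT(\bk)$ for the arrowed monotone triangles with bottom row $\bk$, he constructed a sijection, compatible with all $n+3$ statistics, between
\begin{equation}\label{inoue}
\GMT(\bk)\qquad\text{and}\qquad \AR_n\times\bigsqcup_{T\in\mathrm{AP}_n}\mathrm{GT}(T(\bk)).
\end{equation}
Here $\AR_n$ is the set of sequences of $n$ arrows, and the union runs over signed sets of Gelfand-Tsetlin patterns with shifted bottom rows.
The right-hand side has negative elements even when the left-hand side has none.

The main idea of this paper is the following.
\begin{quote}
A decorated monotone triangle is a word in the moves of a system of particles. Schensted insertion can be performed on such words, provided that the bumping rule is corrected whenever two particles would collide.
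\end{quote}
We develop this in Sections \ref{sec:prel} and \ref{sec:row}. In Section \ref{sec:rsk} we deduce our main result, Theorem \ref{main}: for every strictly increasing $\bk$ there is an ordinary bijection
\[
\GMT(\bk)\longrightarrow\AR_n\times\bigsqcup_{P\in\TW(\bk)}\SSYT_n(\sh P),
\]
compatible with the $n+3$ statistics, where $\TW(\bk)$ is an explicit ordinary set.
Since semistandard tableaux are Gelfand-Tsetlin patterns, this is \eqref{inoue} with no cancellation left.
In particular the generating functions, known as modified Robbins polynomials, are Schur positive.
As far as we know, this had been established only for consecutive $k_i$ \cite{AF2} and in degenerate cases, such as that of the symmetric Grothendieck polynomials \cite{Lenart,Buch}.

In Section \ref{sec:pp} we take $\bk=(1,\ldots,n)$ and continue all the way to plane partitions. We construct:
\begin{itemize}
\item the bijections asked for in \cite{AF2} and \cite{AF} (Corollary \ref{tspp} and Theorem \ref{sbc});
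\item for each $m\ge2$, a bijection between ASMs with $m$-coloured $-1$'s and DPPs with $m$-coloured special parts (Theorem \ref{coloured});
\item a bijection $\mathrm{ASM}_n\to\mathrm{DPP}_n$ compatible with the four statistics of \cite{BFZ2} (Theorem \ref{plain}).
\end{itemize}
All but the last are free of signs and run in polynomial time. The last uses the involution principle once, and we do not know how to avoid this. No enumeration result for ASMs or DPPs is assumed.

Apart from its corrections, our bumping rule is the hook insertion of Berele and Regev \cite{BR}.
Proving Schur positivity by inserting words of operators is the method of Fomin and Greene \cite{FG}, and our collision rule was suggested by the Temperley-Lieb relations among the particle moves in \cite{Peri}.
As in \cite{Inoue}, a map whose definition is needed later is given under the caption ``Construction''.

\section{Preliminaries}\label{sec:prel}
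A bijection is \emph{compatible} with a statistic if it preserves it. We write $[\,\cdot\,]$ for the truth value of a statement. For a finite sequence $a$, we write $|a|$ for its sum and $a\pm1$ for its entrywise shift. The symbol $(a\mid b)$ is Frobenius notation, and $\SSYT_n(\lambda)$ is the set of semistandard tableaux of shape $\lambda$ with entries at most $n$.

\subsection{Monotone triangles}
A \emph{monotone triangle} has integer rows $M_t=(m_{t,1}<\cdots<m_{t,t})$, $1\le t\le n$, with $m_{t,j}\le m_{t-1,j}\le m_{t,j+1}$.
The entry $m_{t-1,j}$ is \emph{special} if both inequalities are strict, and \emph{right-leaning} if it equals $m_{t,j+1}$.
The row $M_0$ is empty. After a translation we assume that the bottom row $\bk=M_n$ is positive.

An ASM $(z_{ij})$ corresponds to the triangle with bottom row $(1,\ldots,n)$ in which $M_t$ lists the columns whose first $t$ entries sum to $1$. Its four statistics are:
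\begin{itemize}
\item $\eta_{\rm inv}=\sum_{i<i',\,j'\le j}z_{ij}z_{i'j'}$, which is the number of right-leaning entries \cite[Section 5.2.1]{Inoue};
\item $\eta_{\rm sp}$, the number of $-1$'s, which is the number of special entries;
\item $\eta_{\rm top}$, the number of $0$'s left of the $1$ in the first row;
\item $\eta_{\rm bot}$, the number of $0$'s right of the $1$ in the last row.
\end{itemize}

In an \emph{arrowed monotone triangle} every entry carries one of $\nwarrow,\nx,\nearrow$. An entry equal to its upper left neighbour must carry $\nearrow$, and an entry equal to its upper right neighbour must carry $\nwarrow$.
We denote the set of these by $\GMT(\bk)$. (In the half-open convention of \cite[Section 5.6]{Inoue} the bottom row is $(k_i+i-1)_i$.)
The statistics $\eta_u,\eta_v,\eta_w$ count the arrows $\nearrow,\nwarrow,\nx$ respectively, and
\[
\eta_{X_t}=|M_t|-|M_{t-1}|+\#(\nearrow\text{ in row }t)-\#(\nwarrow\text{ in row }t).
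\]
If row $t$ has $u_t$ arrows $\nearrow$ and $w_t$ arrows $\nx$, this reads
\begin{equation}\label{stat}
\eta_u=\sum_t u_t,\qquad\eta_w=\sum_t w_t,\qquad\eta_{X_t}=|M_t|-|M_{t-1}|-t+2u_t+w_t.
\end{equation}

In a \emph{coloured monotone triangle} every special entry has one of three colours $u,v,w$. These are the down-arrowed triangles of \cite{AF}, and we denote their set by $\CMT(\bk)$.
Let $u_t$ count the entries of row $t-1$ that are right-leaning or coloured $u$, and let $w_t$ count those coloured $w$. The statistics are then defined by \eqref{stat}, with $\eta_v=\binom n2-\eta_u-\eta_w$.
For both kinds of triangle $\eta_v$ is determined by $\eta_u$ and $\eta_w$, so we need not track it.

Let $\AR_n=\{\nwarrow,\nx,\nearrow\}^n$. The entries of row $t$ whose arrow is not forced are those of $M_t\setminus M_{t-1}$. They outnumber the special entries of row $t-1$ by one.
Call the first of their arrows $\mu_t$, and read the others in order as the colours of these special entries, with $\nearrow,\nwarrow,\nx$ standing for $u,v,w$. This identifies
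\begin{equation}\label{split}
\GMT(\bk)=\AR_n\times\CMT(\bk).
\end{equation}
The statistics add up if $\mu_t=\nwarrow,\nx,\nearrow$ contributes $1$ to its own arrow count and $0,1,2$ respectively to $\eta_{X_t}$.

\subsection{Plane partitions}
A \emph{column-strict plane partition} is a filling of a Young diagram with positive integers, weakly decreasing in rows and strictly decreasing in columns.
The shifted version is an array $(\pi_{c,m})$, $1\le c\le r$, $0\le m<\ell_c$, where $\ell_1>\cdots>\ell_r>0$, with $\pi_{c,m}\ge\pi_{c,m+1}$ and $\pi_{c,m+1}>\pi_{c+1,m}$. A part is \emph{special} if $\pi_{c,m}\le m$.
With $d_c=\pi_{c,0}$, the array is a \emph{DPP of rank $n$} if
\begin{equation}\label{dpp}
n\ge d_1>\ell_1\ge d_2>\ell_2\ge\cdots\ge d_r>\ell_r.
\end{equation}
For a DPP, $\eta_{\rm inv}$ counts the nonspecial parts, $\eta_{\rm sp}$ the special parts and $\eta_{\rm top}$ the parts equal to $n$. The statistic $\eta_{\rm bot}$ is the number of parts equal to $n-1$ plus the number of rows of length $n-1$ \cite{BFZ2}.

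A \emph{set-valued near-balanced column-strict plane partition} (SBCSPP) of order $n$ \cite{AF} has a shape $(a\mid e)$ with $a_c-e_c\in\{0,1\}$. Its cells hold nonempty subsets of $\{1,\ldots,n\}$, which are singletons strictly above the diagonal. Maxima decrease weakly along rows, and every element of a cell exceeds every element of the cell below. Its statistics are
\[
\eta_u=|a|,\qquad\eta_w=\#\{c:a_c=e_c\}+\#\text{entries}-\#\text{cells},\qquad\eta_{X_t}=\#\text{entries equal to }t,
\]
and $\eta_v=\binom{n+1}2-\eta_u-\eta_w$.

\subsection{Walks}
A \emph{configuration} is a set $\alpha\subset\mathbb Z$ of occupied sites whose indicator function is constant near $+\infty$ and near $-\infty$. Its \emph{particles} are numbered by consecutive integers, so that $\alpha_i<\alpha_{i+1}$.
If there is a first or a last particle, we give it a motionless neighbour at $-\infty$ or $+\infty$.
\emph{Gap $k$} is the set of vacant sites between particles $k-1$ and $k$.

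There are three kinds of \emph{step}:
\begin{center}
\begin{tabular}{clccc}\hline
step $x$&effect&$\pa(x)$&$\gap(x)$&label\\\hline
$U_i$&moves particle $i$ one site to the right&$i$&$i+1$&$i$\\
$D_i$&moves particle $i$ one site to the left&$i$&$i$&$i'$\\
$W_i$&moves nothing&$i$&$i$&$i'$\\\hline
\end{tabular}
\end{center}
A step $x$ is \emph{allowed} if the gap numbered $\gap(x)$ is nonempty. A \emph{walk} is a finite sequence of steps, each allowed when it is performed.
We order the labels by $\cdots<i'<i<(i+1)'<\cdots$ and put
\[
x\prec y\iff\pa(x)<\gap(y).
\]
Equivalently, $x$ has a smaller label than $y$, or both have the same unprimed label.

A \emph{row} is a possibly empty walk $x_1\prec x_2\prec\cdots$. It is a concatenation of \emph{blocks}, one for each particle from left to right. Block $i$ is $U_i^q$, $D_iU_i^q$ or $W_iU_i^q$ with $q\ge0$, and we say that it has \emph{type} $U$, $D$ or $W$ accordingly. An empty block has type $U$.
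Put $\delta_i=[\text{type }D]$ and $\varepsilon_i=[\text{type }D\text{ or }W]$. Block $i$ takes its particle from $\alpha_i$ to $\beta_i=\alpha_i+q-\delta_i$.
A concatenation of blocks is a walk starting at $\alpha$ if and only if all the \emph{slacks}
\[
s_i=\alpha_i-\varepsilon_i-\beta_{i-1}-1
\]
are nonnegative. The conditions $q\ge0$ and $s_i\ge0$ give the following at once.

\begin{lemma}\label{free}
Let $\alpha,\beta$ be configurations with $\alpha_i=\beta_i$ for all but finitely many $i$. A row from $\alpha$ to $\beta$ exists if and only if $\alpha_i-1\le\beta_i<\alpha_{i+1}$ for all $i$.
Call $i$ \emph{free} if $\beta_{i-1}+2\le\alpha_i\le\beta_i$. The rows from $\alpha$ to $\beta$ correspond to the choices of a type for each free particle. Every other particle has type $D$ if $\beta_i=\alpha_i-1$, and type $U$ otherwise.
\end{lemma}

An \emph{$n$-row walk} is a walk together with a division into $n$ rows. We write $\#U,\#D,\#W$ for the numbers of steps of each kind. Let $\omega^-=\mathbb Z_{\le0}$ and $\omega^+=\mathbb Z_{>0}$, in both cases with particle $i$ at site $i$, its \emph{home}.

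\begin{construction}\label{minus}
We construct a bijection between $\CMT(\bk)$ and the $n$-row walks from $\omega^-$ to $(\omega^-\cup\bk)-n$, such that $\eta_u=\#D$, $\eta_w=\#W$ and $\eta_{X_t}$ is the length of row $t$.

Let the configuration after $t$ rows be $(\omega^-\cup M_t)-t$, so that particle $j-t$ is at $m_{t,j}-t$.
Every walk from $\omega^-$ has this form: no particle is ever left of its home, and $\beta_i<\alpha_{i+1}$ shows inductively that the particles $i\le-t$ are at home after $t$ rows.
The inequalities of Lemma \ref{free} are the interlacing of $M_{t-1}$ and $M_t$. The free particles are the special entries of $M_{t-1}$, and the forced blocks of type $D$ are its right-leaning entries.
Let the colours $u,v,w$ correspond to the types $D,U,W$.
In row $t$ we then have $\#D=u_t$, $\#W=w_t$ and $\#U-\#D=|M_t|-|M_{t-1}|-t$. By \eqref{stat} its length is $\eta_{X_t}$. \qed
\end{construction}

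\begin{construction}\label{plus}
We construct a bijection between $\GMT(1,\ldots,n)$ and the $n$-row walks from $\omega^+$ to $\omega^+$, such that $\eta_u=\#U$, $\eta_w=\#W$ and $\eta_{X_t}$ is the length of row $t$.

Let $c_{t,1}<c_{t,2}<\cdots$ be the elements of $\mathbb Z_{>0}\setminus M_t$, and put particle $i$ at $c_{t,i}-t$ after $t$ rows. Every walk from $\omega^+$ has this form, since a particle moves at most one site to the left in each row.
The rows $M_{t-1}$ and $M_t$ interlace if and only if $\#(M_t\cap[1,x])-\#(M_{t-1}\cap[1,x])\in\{0,1\}$ for all $x$. This is equivalent to $c_{t-1,i}\le c_{t,i}\le c_{t-1,i+1}$, the condition of Lemma \ref{free}.

The entries of $M_t\setminus M_{t-1}$ are the numbers $c_{t-1,i}$ with $i$ free. Let their arrows $\nearrow,\nwarrow,\nx$ correspond to the types $D,U,W$.
The entries forced to carry $\nearrow$ are the integers $x$ with $c_{t-1,i}<x<c_{t,i}$ for some $i$.
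Block $i$ contains $c_{t,i}-c_{t-1,i}-1+\delta_i$ steps $U$, so row $t$ has $\#U=u_t$ and $\#W=w_t$.
After $t$ rows the total displacement to the left is $\sum_i\#\{x\in M_t:x>c_{t,i}\}=|M_t|-\binom{t+1}2$. Hence $\#D-\#U=|M_t|-|M_{t-1}|-t$ in row $t$, and its length is $\eta_{X_t}$. \qed
\end{construction}

\section{Row insertion}\label{sec:row}
\subsection{Definitions}
For a row $R$ from $\alpha$ to $\beta$ put
\[
a_i=\#\{x\in R:\pa(x)\le i\},\quad b_i=\#\{x\in R:\gap(x)\le i\},\quad A_i=\beta_i-a_i,\quad B_i=\alpha_i-b_i.
\]
Then $B_i-A_i=\delta_i$ and $B_i-A_{i-1}=s_i+1$. Consequently
\[
A_i-A_{i-1}=s_i+1-\delta_i\ge0,\qquad B_{i+1}-B_i=s_{i+1}+1-\delta_i\ge0.
\]
We name the two cases of equality.
\begin{itemize}
\item Block $i$ is \emph{tight} if it has type $D$ and $s_i=0$, that is, if $A_{i-1}=A_i$.
\item Particle $i$ is \emph{tied} to $i+1$ if block $i$ has type $D$ and $s_{i+1}=0$, that is, if $B_i=B_{i+1}$.
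\end{itemize}
The ties divide the particles into finite intervals, the \emph{groups} of $R$.

\begin{construction}\label{ins}
Let $R$ be a row from $\alpha$ to $\beta$, let $z$ be a step from $\beta$ to $\gamma$, and put $k=\gap(z)$. We \emph{insert} $z$ into $R$ as follows.

If all blocks of index at least $k$ are empty, then $R'=Rz$ is a row, and we say that $z$ is \emph{appended}.
Otherwise let $j\ge k$ be the least index of a nonempty block, and let $x$ be the first step of that block. Replacing $x$ by $z$ gives a concatenation of blocks $R^\circ$.
There is a \emph{collision} if $j=k$ and block $j$ of $R$ is tight. We define a word $R'$ and a \emph{bumped} step $y$.
\begin{itemize}
\item[(N)] If there is no collision, put $R'=R^\circ$. Put $y=x$ if $x$ is $U_j$ or $D_j$. If $x=W_j$, put $y=W_g$, where $g$ is the first particle of the group of $j$ in $R$.
\item[(C)] If there is a collision, let $h<j$ be the largest index such that block $h$ of $R$ is not tight, and let $q$ be the length of block $h$ of $R^\circ$. Obtain $R'$ from $R^\circ$ by deleting one $U_j$ and replacing block $h$ by $D_hU_h^q$. Put $y=U_h$, $D_h$ or $W_{h+1}$ according as block $h$ of $R$ has type $U$, $D$ or $W$.
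\end{itemize}
In (C) there is a step $U_j$ to delete: gap $j$ is nonempty in $\beta$ and $\beta_{j-1}=\alpha_j-2$, so $\beta_j\ge\alpha_j$. Note also that block $h$ has the same type in $R$ and in $R^\circ$. \qed
\end{construction}

\begin{lemma}\label{valid}
Suppose that $z$ bumps $y$. Then $yR'$ is a walk from $\alpha$ to $\gamma$ with the same $\#U,\#D,\#W$ as $Rz$. The word $R'$ is a row and $yR'$ is not. Moreover:
\begin{enumerate}
\item[(i)] $\gap(y)$ is the first particle of the group of $\gap(x)$ in $R$;
\item[(ii)] $j$ is the last particle of the group of $\pa(y)$ in $R'$;
\item[(iii)] the last step of $R'$ with gap at most $j$ belongs to the particle $\pa(z)$;
\item[(iv)] put $p=\pa(y)-[y\text{ is a }W]$; there was a collision if and only if $p$ is tied to $p+1$ in $R'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (N), $yR'$ and $Rz$ consist of the same steps, except that a $W$ may change its particle. In case (C) the only further change is that a pair $D,U$ passes from particle $j$ to particle $h$. So the step counts and the net displacements agree.

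We prove (i). If $x=U_j$, then $j$ is not tied to $j+1$. If $x=W_j$, it holds by definition. If $x=D_j$ in case (N), then block $j-1$ is empty or $s_j>0$, so $j-1$ is not tied to $j$.
In case (C) the blocks $h+1,\ldots,j$ are tight, so these particles lie in one group. It contains $h$ exactly when block $h$ has type $D$. In that case $s_h>0$, so the group begins at $h$.

Next, $y$ is allowed in $\alpha$. If $y=U_i$, then $\alpha_i<\beta_i<\alpha_{i+1}$ in case (N), and $\alpha_i\le\beta_i=\alpha_{i+1}-2$ in case (C).
If $y$ is $D_i$ or $W_i$, then in every case
\begin{equation}\label{primed}
\text{block $i$ of $R$ has type $D$ or $W$.}
\end{equation}
If gap $i$ were empty in $\alpha$, then $s_i\ge0$ would force block $i-1$ to be $D_{i-1}$ and $s_i=0$. This contradicts (i).

It remains to compute the slacks $s'$ of $R'$.

\emph{Case (N).} Removing $x$ and performing $y$ first raises $s_j$ by $[x\ne D_j]$. Adding $z$ lowers $s_k$ by one and raises $s_{k+1}$ by $[z=D_k]$. Nothing else changes.
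If $j>k$, block $k$ is empty, and $s_k\ge1$ because $z$ is allowed. If $j=k$ and $x=D_j$, then $s_k\ge1$ because there is no collision. Hence $s'\ge0$, and $R'$ is a row.

Block $j$ of $R'$ has type $D$ only if $z=D_j$, and then $s'_{j+1}>0$. So $j$ ends its group in $R'$. This proves (ii) and (iv) unless $x=W_j$.
For $x=W_j$ we must also see that this group begins at $g$. If $j=k$, the types of the blocks before $j$ and the slacks $s_l$, $l\le j$, are unchanged. If $j>k$, then $g=j$ and $s'_j>0$. Either way it does.
The step in (iii) is $z$ itself.

\emph{Case (C).} Here $s'_h=s_h-[y=D_h]\ge0$ and $s'_{j+1}=s_{j+1}+[z=D_j]$. All other slacks are unchanged; for $z=U_{j-1}$, the changes of $\varepsilon_j$ and $\beta_{j-1}$ cancel. So $R'$ is a row.
Its blocks $h,\ldots,j-1$ have type $D$, and $s'_{h+1}=\cdots=s'_j=0$. Block $j$ has type $U$, $D$ or $W$ according as $z=U_{j-1}$, $D_j$ or $W_j$. This gives (ii), (iii) and (iv).

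Finally, $R'$ contains a step with gap at most $\pa(y)$, namely $z$, $D_g$ or $D_h$. Hence $yR'$ is not a row.
\end{proof}

\subsection{Three properties of the insertion}
Let $E(\alpha,\gamma,\ell)$ be the set of walks $Rz$ from $\alpha$ to $\gamma$ such that $R$ is a row of length $\ell\ge1$ and $Rz$ is not a row. Define $E'(\alpha,\gamma,\ell)$ in the same way for walks $yR'$. Both sets are finite, because a configuration allows only finitely many steps.

\begin{lemma}\label{bij}
Insertion is a bijection $E(\alpha,\gamma,\ell)\to E'(\alpha,\gamma,\ell)$.
\end{lemma}
\begin{proof}
Given $yR'$, Lemma \ref{valid}(iv) tells us the case and (ii) gives $j$.
In case (N), $x$ is $y$ or $W_j$, and $z$ is the last step of $R'$ with gap at most $j$.
In case (C), $h=p$, and the type of block $j$ of $R'$ gives $z$. The old block $h$ is recovered from its length $q$ and its type, which is recorded by $y$. So the map is injective, and this procedure inverts it.

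For surjectivity we use a symmetry. Each step acts on two sites $(c-1,c)$, with occupation pattern $10\to01$ for $U$, $01\to10$ for $D$, and $01\to01$ for $W$.
For consecutive steps $x,\tilde x$ at $c,\tilde c$, we have $x\prec\tilde x$ if and only if $c<\tilde c$, or $c=\tilde c$ and the steps are $D$ followed by $U$.
Put $\alpha^*=\{c:-c\notin\alpha\}$. Applying $*$ and reversing time takes walks to walks. It exchanges $U$ with $D$, keeps $W$ and replaces $c$ by $1-c$, so it takes rows to rows and non-rows to non-rows. Therefore
\[
\#E(\alpha,\gamma,\ell)\le\#E'(\alpha,\gamma,\ell)=\#E(\gamma^*,\alpha^*,\ell)\le\#E'(\gamma^*,\alpha^*,\ell)=\#E(\alpha,\gamma,\ell).\qedhere
\]
\end{proof}

\begin{lemma}\label{pieri}
Let $Rz\tilde z$ be a walk. Suppose that inserting $z$ into the row $R$ bumps $y$ and gives $R'$, and that inserting $\tilde z$ into $R'$ bumps $\tilde y$. Then $z\prec\tilde z$ if and only if $y\prec\tilde y$.
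\end{lemma}
\begin{proof}
Let $j$ belong to the first insertion, and $\tilde\jmath,\tilde x$ to the second. We claim that
\[
\pa(z)<\gap(\tilde z)\iff\pa(z)<\tilde\jmath\iff j<\gap(\tilde x)\iff\pa(y)<\gap(\tilde y).
\]
By Lemma \ref{valid}(iii), block $\pa(z)$ of $R'$ is nonempty, which gives the first equivalence. The second also follows from (iii), since $\tilde x$ is the first step of its block.
By (ii) for the first insertion and (i) for the second, each of the last two conditions says that the group of $j$ in $R'$ lies strictly left of the group of $\gap(\tilde x)$.
\end{proof}

\begin{definition}
Let the row $S$ end where the row $R$ starts. We write $S\lhd R$ if $a_l(S)\le b_l(R)$ for all $l$.
\end{definition}
Equivalently, $S$ is no longer than $R$, and their $p$-th steps $x\in S$, $\tilde x\in R$ satisfy $\gap(\tilde x)\le\pa(x)$ for every $p$. In other words, if $S$ is written under $R$, the labels increase weakly down the columns and only primed labels may repeat.

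\begin{lemma}\label{tab}
Let $S,R$ be rows such that $SRz$ is a walk. Suppose that inserting $z$ into $R$ bumps $y$ and gives $R'$. Let $S'$ be the row obtained by inserting $y$ into $S$, whether by appending or by bumping. Then $S\lhd R$ if and only if $S'\lhd R'$.
\end{lemma}
\begin{proof}
Let $y$ lead from $\sigma$ to $\sigma'$, and put $i=\pa(y)$, $k=\gap(y)$. We write $a,A$ for the sequences of $S$, and $b,B$ for those of $R$. Primes refer to $S'$ and $R'$. Thus
\[
A=\sigma-a,\qquad B=\sigma-b,\qquad A'=\sigma'-a',\qquad B'=\sigma'-b'.
\]
We show that both conditions are equivalent to the conjunction of
\[
\text{(K1) }a\le b',\qquad\text{(K2) }a_{k-1}<b'_i,\qquad\text{(K3) }B'_{k-1}<A_k.
\]

\emph{The condition $S'\lhd R'$.} Let $j,h$ refer to the insertion of $y$ into $S$, with $j=\infty$ if $y$ is appended. Then
\[
a'_l=a_l+[i\le l<j]+[\text{collision and }h\le l<j].
\]
In particular $a'_i>a_{k-1}$; when $i=j$ this holds because $k=i$ and block $i$ of $S$ is nonempty.
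Also $A'_{k-1}=A_{k-1}-[\text{collision}]$. A collision occurs exactly when $A_{k-1}=A_k$, so in all cases $A'_{k-1}<A_k$. Hence $a'\le b'$, which means $B'\le A'$, implies (K1)--(K3).

Conversely, assume (K1)--(K3). We need only check the indices with $a'_l>a_l$.
Without a collision these satisfy $i\le l<j$, and $a'_l=a_{k-1}+1\le b'_i\le b'_l$.
With a collision they satisfy $h\le l<k$, and $A'_l=A_l-1=A_k-1\ge B'_{k-1}\ge B'_l$.

\emph{The condition $S\lhd R$.} Now let $x,j,h$ refer to the insertion of $z$ into $R$. Then
\[
b'_l-b_l=\begin{cases}[\gap(z)\le l<\gap(x)]&\text{in case (N)},\\ [h<l\le j]+[l=h\text{ and }y=U_h]&\text{in case (C)}.\end{cases}
\]
We have $b_{k-1}<b'_i$. Indeed, $b'_i=b_i+1$ if $y=U_i$, and otherwise $b_{i-1}<b_i$ by \eqref{primed}. The formula also gives $B'_{k-1}\le B_{k-1}$, while $B_{k-1}<B_k$ by Lemma \ref{valid}(i). Hence $a\le b$, which means $B\le A$, implies (K1)--(K3).

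Conversely, assume (K1)--(K3). We need only check the indices with $b_l<b'_l$.
In case (N) let $\gap(z)\le l<\gap(x)$. Then $y=x$, because for $x=W_j$ block $j-1$ of $R$ is empty. If $p$ steps of $R$ precede $x$, then $b_l=p$ and $b'_i=p+1$. So $a_l\le a_{k-1}\le b_l$ by (K2).

In case (C), the index $l=h$ with $y=U_h$ is covered by (K2). For $h<l\le j$ we have $\sigma_l=\sigma'_l$, and $l$ lies in the group of $h$ in $R'$. So $B_l=B'_l+1=B'_h+1$. As $A_l\ge A_{h+1}$, it suffices to show that $B'_h<A_{h+1}$. For $y=U_h$ or $W_{h+1}$ this is (K3). For $y=D_h$, (K1) gives $B'_h=\sigma_h-1-b'_h<A_h\le A_{h+1}$.
\end{proof}

\section{A cancellation-free bijection for monotone triangles}\label{sec:rsk}
\begin{definition}
A \emph{tableau walk} is a walk $P=P_m\cdots P_2P_1$, divided into $m\ge0$ nonempty rows, such that $P_{r+1}\lhd P_r$ for all $r$. We draw $P_r$ as the $r$-th row of a Young diagram $\sh P$, so that the walk reads the diagram from the bottom row to the top row. The set of tableau walks from $\alpha$ to $\gamma$ is denoted by $\TW(\alpha,\gamma)$.
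\end{definition}

\begin{construction}\label{rsk}
Let $P$ be a tableau walk and $z$ a step allowed at its end. Insert $z$ into $P_1$. If a step is bumped, it starts where $P_2$ ends, and we insert it into $P_2$. Continue until a step is appended, possibly to a new empty row. This adds one cell to the diagram.

Given an $n$-row walk, start from the empty tableau walk and insert its steps one by one. Whenever a step of row $t$ adds a cell, write $t$ in the same cell of a second array. Call the results $P$ and $Q$. \qed
\end{construction}

\begin{theorem}\label{rskthm}
Construction \ref{rsk} is a bijection from the $n$-row walks from $\alpha$ to $\gamma$ onto
\[
\bigsqcup_{P\in\TW(\alpha,\gamma)}\SSYT_n(\sh P).
\]
It preserves $\#U$, $\#D$ and $\#W$, and the length of row $t$ is the number of entries $t$ in $Q$.
\end{theorem}
\begin{proof}
Inserting a step into a tableau walk gives a tableau walk. For two adjacent rows that both change, this is Lemma \ref{tab}. For the row that is extended and the row below it, note that appending a step can only increase $b$.

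The map $(P,z)\mapsto(P',\text{new cell})$ is a bijection onto the tableau walks with a chosen corner. To see this, remove the step $y$ in the corner of a row $S'$ of $P'$, leaving $S$. The row below still satisfies $\lhd$ with $S$, because the cell was a corner.
If there is a row $R'$ above $S'$, then $S'\lhd R'$ and $S'$ contains a step of the particle $\pa(y)$. So $R'$ has a step with gap at most $\pa(y)$, and $yR'$ is not a row.
By Lemma \ref{bij}, $yR'$ comes from a unique $Rz$, and $S\lhd R$ by Lemma \ref{tab}. The row $R'$ contains a step of $\pa(z)$ by Lemma \ref{valid}(iii). We can therefore repeat the argument with $(R,z,R')$ in place of $(S,y,S')$ until we leave the top row.

Next, insert consecutive steps $z,\tilde z$. We claim that the cell of $\tilde z$ lies weakly above that of $z$ if and only if $z\prec\tilde z$.
If $z$ is appended to the first row, then $\tilde z$ is appended there exactly when $z\prec\tilde z$.
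If $z$ bumps and $\tilde z$ is appended, then $z\prec\tilde z$, because the row contains a step of $\pa(z)$.
If both bump, Lemma \ref{pieri} reduces the claim to the next row.

Recording the order in which cells are added thus gives a bijection between walks $z_1\cdots z_N$ and pairs of a tableau walk and a standard tableau of the same shape. The descents of the standard tableau are the positions $p$ with $z_p\not\prec z_{p+1}$.
A division of the walk into $n$ rows is a weakly increasing map $\{1,\ldots,N\}\to\{1,\ldots,n\}$ that increases strictly at these positions. Such maps also describe the semistandard tableaux with a given standardization \cite[Section 7.19]{EC2}. The step counts are preserved by Lemma \ref{valid}.
\end{proof}

Put $\TW(\bk)=\TW(\omega^-,(\omega^-\cup\bk)-n)$. For a pair $(P,Q)$, let $\eta_u=\#D(P)$ and $\eta_w=\#W(P)$, let $\eta_v=\binom n2-\eta_u-\eta_w$, and let $\eta_{X_t}$ count the entries $t$ in $Q$.
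Composing \eqref{split}, Construction \ref{minus} and Theorem \ref{rskthm} gives our main result.

\begin{theorem}\label{main}
For every strictly increasing $\bk\in\mathbb Z_{>0}^n$ there are explicit bijections
\[
\CMT(\bk)\to\bigsqcup_{P\in\TW(\bk)}\SSYT_n(\sh P),\qquad
\GMT(\bk)\to\AR_n\times\bigsqcup_{P\in\TW(\bk)}\SSYT_n(\sh P),
\]
compatible with $\eta_u,\eta_v,\eta_w,\eta_{X_1},\ldots,\eta_{X_n}$.
\end{theorem}

\begin{corollary}
The generating function of $\CMT(\bk)$ is Schur positive. Precisely,
\[
\sum_{\CMT(\bk)}u^{\eta_u}v^{\eta_v}w^{\eta_w}\prod_tX_t^{\eta_{X_t}}
=\sum_Pu^{\#D}\,v^{\binom n2-\#D-\#W}\,w^{\#W}\,s_{\sh P}(X_1,\ldots,X_n),
\]
where $P$ runs over the elements of $\TW(\bk)$ with at most $n$ rows. The generating function of $\GMT(\bk)$ is this polynomial times $\prod_t(v+wX_t+uX_t^2)$.
\end{corollary}

A walk with $N$ steps needs at most $N^2$ row insertions, each of which rewrites a single word, and the same holds for the inverse. For $\bk=(1,\ldots,n)$ we have $N\le n(n+1)$, so both directions take time polynomial in $n$.

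\begin{example}\label{exrsk}
The matrix \eqref{ex} has the triangle $(2),(1,4),(1,2,4),(1,2,3,4)$. If its $-1$ is coloured $u$, the walk is $U_0\mid D_0U_0U_0\mid D_0\mid D_0$. After the second, third and fourth rows the tableau walks are
\[
\begin{array}{lll}D_0&U_0&U_0\\U_0\end{array}\ \to\
\begin{array}{lll}D_{-1}&D_0&U_0\\U_{-1}\\U_0\end{array}\ \to\
\begin{array}{lll}D_{-2}&D_{-1}&D_0\\U_{-2}\\U_{-1}\\U_0\end{array},
\qquad Q=\begin{array}{lll}1&2&2\\2\\3\\4\end{array}.
\]
Each of the last two steps causes a collision in the top row.
\end{example}

\section{Bijections pertaining to plane partitions}\label{sec:pp}
\subsection{Tableau walks for alternating sign matrices}
\begin{definition}
Let $a,b$ be strictly decreasing sequences of $r\ge0$ nonnegative integers. We denote by $\F(a,b)$ the set of families of paths $y_c\colon\{0,\ldots,b_c\}\to\mathbb Z$, $1\le c\le r$, such that
\[
y_c(0)=a_c,\quad y_c(b_c)=0,\quad y_c(s-1)-y_c(s)\in\{0,1\},\quad y_c(s)>y_{c+1}(s)\ \ (s\le b_{c+1}).
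\]
Path $c$ has a \emph{drop} at time $s$ if $y_c(s-1)>y_c(s)$. Otherwise it has a \emph{rest} at time $s$ and height $y_c(s)$. There are $|b|-|a|$ rests in all.
\end{definition}

\begin{proposition}\label{Pplus}
The elements of $\TW(\omega^+,\omega^+)$ of shape $(a\mid b)$ correspond to $\F(a,b+1)$. They have $\#U=|a|$ and $\#W=|b|+r-|a|$.
\end{proposition}
\begin{proof}
We claim that the steps of particle $c$ fill the $c$-th diagonal hook, with $U$ in the arm and $D$ or $W$ in the other cells.
Let $P$ be nonempty. Its first step, at the bottom of the first column, has the least label $1'$. So the whole column has this label. No other cell has label $1'$, and hence $U_1$ can occur only in the top row.
No particle is ever right of its home, and $P_1$ ends in $\omega^+$. So $s_i\ge0$ forces block $i$ of $P_1$ to be empty for $i\ge2$. Thus particle $1$ fills the first hook. Removing it leaves a tableau walk of the same kind, and the claim follows by induction.

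In any filling of this form the labels satisfy the row and column conditions. It remains to decide which choices of $D$ and $W$ give a walk from $\omega^+$ to $\omega^+$.
For $0\le s\le b_c+1$, let $y_c(s)$ count the steps $D_c$ in the rows of index at least $c+s$. Particle $c$ returns home if and only if $y_c(0)=a_c$; assume this for all $c$.
In a row where particle $c+1$ makes no step it is at home, so $s_{c+1}\ge0$. The other rows are $P_{c+s}$ with $1\le s\le b_{c+1}+1$, and there $s_{c+1}=y_c(s)-y_{c+1}(s)-1$. These are the conditions defining $\F(a,b+1)$.
\end{proof}

\begin{proposition}\label{Pminus}
Every element of $\TW(\omega^-,\omega^-)$ has a shape $(a\mid b+1)$ with $b\ge0$. Those of this shape correspond to $\F(a,b)$, and they have $\#D=|a|+r$ and $\#W=|b|-|a|$.
\end{proposition}
\begin{proof}
Number the vacant sites, or \emph{holes}, $1,2,\ldots$ from the left. Each step acts on two sites, one of which is a hole. We claim that the steps at hole $c$ fill the $c$-th hook, with $U$ or $W$ in the leg and $D$ in the other cells.

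Let $P$ be nonempty. Its first step is $U_0$, at hole $1$. Suppose that a row $S$ begins with a step at hole $1$, made by particle $p$, and is followed by a row $R$. Let $\ell$ be the length of block $p$ of $S$.
At the end of $S$ the particles left of $p$ are at home, and $p$ is at $p+\ell-[S\text{ begins with }D]$.
Among the particles left of $p$, only $p-1$ can make steps in $R$, and its block has type $U$. Hence $s_p(R)\ge0$ reads
\[
b_p(R)\le\ell-[S\text{ begins with }D].
\]
But $S\lhd R$ gives $b_p(R)\ge\ell$. So $S$ begins with $U$ or $W$, and its later steps, having gap greater than $p$, are at other holes. Moreover $R$ begins with $U_{p-1}$, or else $\ell=1$ and $R$ begins with $D_p$ or $W_p$. In both cases $R$ begins at hole $1$.
Finally $P_1$ ends in $\omega^-$, so each of its nonempty blocks is a single $D$, at hole $1$.
Thus hole $1$ fills the first hook as claimed. Deleting this hole together with its steps leaves a tableau walk of the same kind, and the claim follows by induction. The first step at any hole is a $U$, so every leg is nonempty and has $U$ at its bottom.

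Now take any filling of $(a\mid b+1)$ by letters $U,D,W$ of this form. Let $x_c$ be the current number of particles right of hole $c$, with $x_0=\infty$. At hole $c$, a step $U$ is allowed if and only if $x_c<x_{c-1}$, and it raises $x_c$. A step $D$ or $W$ is allowed if and only if $x_c>x_{c+1}$, and $D$ lowers $x_c$.
For $0\le s\le b_c$, let $y_c(s)+1$ count the $U$'s of leg $c$ in the rows of index at least $c+1+s$. Then $y_c(b_c)=0$, and returning to $\omega^-$ means $y_c(0)=a_c$.

Just after the step at hole $c$ in $P_{c+1+s}$ we have $x_c=y_c(s)+1$. At that moment $x_{c+1}$ equals $y_{c+1}(s)+1$ if $s\le b_{c+1}$, and $0$ otherwise.
After an allowed $U$ or $W$ we always have $x_c>x_{c+1}$, so the inequalities $y_c(s)>y_{c+1}(s)$ are necessary. They are also sufficient. They allow a $W$ at hole $c$ and a following $U$ at hole $c+1$, and the $D$'s at hole $c$ are made when $x_{c+1}$ has returned to $0$.

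Every walk obtained in this way is a tableau walk. Along a row, a step $U$ or $W$ is followed by a step at a later hole, and the $D$'s are made by successive particles, so $\prec$ holds.
A step of particle $p$ in leg $c$ leaves hole $c$ in gap $p$, so the step above it has gap $p$.
The cell $(c,q)$ with $q\ge c$ holds $D_{q-c-a_c}$, and this index increases weakly with $c$.
\end{proof}

The families in $\F(a,b)$ are the nonintersecting paths in one sixth of a hexagon which encode the totally symmetric plane partitions with diagonal $(a\mid b)$; see the proof of \cite[Proposition 2.1]{AF2}. Theorem \ref{main} therefore gives the bijection asked for after \cite[Theorem 1.1]{AF2}.

\begin{corollary}\label{tspp}
There is an explicit bijection
\[
\CMT(1,\ldots,n)\to\bigsqcup_{a,b}\F(a,b)\times\SSYT_n(a\mid b+1),
\]
under which $\eta_u=|a|+r$, $\eta_w=|b|-|a|$, and $(\eta_{X_t})_t$ is the content of the tableau.
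\end{corollary}

\subsection{Merging families of paths}
The next construction is a variant of Buch's uncrowding of set-valued tableaux \cite{Buch}, written with local rules in the manner of Fomin \cite{Fomin}. A family is \emph{$m$-marked} if some of its rests of height at least $m$ are marked. \emph{Marked} means $0$-marked.

\begin{construction}\label{merge}
We construct a bijection
\[
\{\text{marked families in }\F(a,e)\}\longrightarrow\bigsqcup_b\F(a,b)\times\F(b,e)
\]
such that, at each time $s$, the number of drops plus marks on the left is the number of drops of the family in $\F(b,e)$. In particular the number of marks is $|b|-|a|$.

For strictly decreasing sequences write $p\to_mp^+$ if $p_c^+-p_c\in\{0,1\}$ for all $c$, with $p_c^+=p_c$ whenever $p_c<m$.

\begin{subconstruction}
We construct a bijection between the $m$-marked families in $\F(a,e)$ and the $(m+1)$-marked families in $\bigsqcup_{a\to_ma^+}\F(a^+,e)$, preserving the number of drops plus marks at each time.

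We work by descending induction on $s$. The hypothesis is that, on the times $\ge s$, the $m$-marked families with heights $p$ at time $s$ have been matched with the $(m+1)$-marked families whose heights $p^+$ at time $s$ satisfy $p\to_mp^+$. A path with $e_c=s$ enters both families at height $0$, which preserves the hypothesis.
To pass to time $s-1$, fix $p^+$ and the heights $q$ of the first family at time $s-1$. We need a bijection between
\begin{itemize}
\item the sequences $p\to_mp^+$ with $q_c-p_c\in\{0,1\}$, together with marks on rests of height $\ge m$, and
\item the sequences $q^+$ with $q\to_mq^+$ and $q^+_c-p^+_c\in\{0,1\}$, together with marks on rests of height $>m$.
\end{itemize}
Both sets are empty unless each $c$ is of one of the following kinds.
\begin{itemize}
\item $q_c=p_c^+ +1$. The path drops on both sides.
\item $p_c^+=q_c+1$ and $q_c\ge m$. The path has a markable rest on both sides, and we copy the mark.
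\item $q_c=p_c^+<m$. The path has an unmarkable rest on both sides.
\item $q_c=p_c^+\ge m$. We call $c$ \emph{loose}.
\end{itemize}
In the first three cases $p_c=\min(q_c,p_c^+)$ and $q_c^+=\max(q_c,p_c^+)$ are forced.
Divide the loose indices into maximal clusters of consecutive heights. If a cluster has heights $z,\ldots,z'$, then the path above it has $\max(q_c,p_c^+)\ge z'+2$. If $z>m$, the path below it has $\min(q_c,p_c^+)\le z-2$. Hence the clusters can be treated independently.

Consider a cluster of $f$ paths. If $z>m$, then on the first side the lowest $j$ paths drop, and on the second side the highest $j$ paths drop, for some $0\le j\le f$. We keep $j$ and copy the marks of the $f-j$ rests in order.

If $z=m$, then on the first side all $f$ paths rest, with arbitrary marks. On the second side the highest $j$ paths drop, and if $j<f$ the rest of the lowest path is unmarkable.
Let $j$ be the number of consecutive marked rests on the first side, counted from the top. If $j<f$, discard the unmarked rest that follows, and copy the remaining $f-j-1$ marking choices in order. Both rules are bijective and preserve the number of drops plus marks. \qed
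\end{subconstruction}

Apply this for $m=0,1,2,\ldots$. For $m>e_1$ nothing can be marked, so we end with an unmarked family in some $\F(b,e)$ and a chain
\[
a=a^{(0)}\to_0a^{(1)}\to_1a^{(2)}\to_2\cdots
\]
that stabilizes at $b$. The number $y_c(m)=a_c^{(m)}-m$ starts at $a_c$ and falls by $0$ or $1$ at each stage. Once it reaches $-1$, the value $a_c^{(m)}$ is frozen, so the last time at which $y_c=0$ is $b_c$. Strictness of the sequences $a^{(m)}$ says that $y_c(m)>y_{c+1}(m)$ for $m\le b_{c+1}$, and is automatic afterwards. So these chains are exactly the elements of $\F(a,b)$. \qed
\end{construction}

We also need two standard encodings of plane partitions by paths.

\begin{lemma}\label{enc}
\begin{enumerate}
\item[(i)] The fillings of the cells strictly below the diagonal of a column-strict plane partition with diagonal entries $d$ and leg lengths $b$ correspond to $\F(b,d-1)$. An entry $s$ in column $c$ is a drop of path $c$ at time $s$.
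\item[(ii)] Shifted column-strict plane partitions with row lengths $\ell$ correspond to pairs $(N,y)$. Here $N$, the array of nonspecial parts, is a shifted column-strict plane partition without special parts, with some row lengths $\nu$, and $y\in\F(\nu-1,\ell-1)$. The special parts correspond to the rests of $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $y_c(s)$ count the entries greater than $s$ in leg $c$. The rows decrease weakly if and only if leg $c$ dominates, entry by entry, the column formed by $d_{c+1}$ and leg $c+1$. This says $y_c(s)\ge y_{c+1}(s)+1$ for $s<d_{c+1}$.

(ii) Draw row $c$ as a path from $(1,d_c)$ to $(\ell_c,1)$ with east and south steps, going from abscissa $m$ to $m+1$ at ordinate $\pi_{c,m}$. Column strictness means that the paths are disjoint. Path $c$ meets the main diagonal at $(\nu_c,\nu_c)$. The portions before the diagonal encode $N$. On the portions after it, take abscissa minus ordinate as the time, and ordinate minus one as the height.
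\end{proof}

\subsection{The relation with $n+3$ statistics}
\begin{theorem}\label{sbc}
There is an explicit sign-free bijection between $\GMT(1,\ldots,n)$ and the SBCSPPs of order $n$, compatible with $\eta_u,\eta_v,\eta_w,\eta_{X_1},\ldots,\eta_{X_n}$.
\end{theorem}
\begin{proof}
Construction \ref{plus}, Theorem \ref{rskthm} and Proposition \ref{Pplus} give a family $y\in\F(a,b+1)$ and a tableau $Q\in\SSYT_n(a\mid b)$.
Apply the Sch\"utzenberger involution to $Q$, which reverses its content, and replace each entry $t$ by $n+1-t$. We obtain a column-strict plane partition with the content of $Q$.

Keep its part weakly above the diagonal, and let $d$ be the diagonal. By Lemma \ref{enc}(i), the remaining part is an element of $\F(b,d-1)$.
Put $e_c=y_c(1)$. Deleting the first unit of time turns $y$ into an element of $\F(e,b)$, where $(a\mid e)$ is an arbitrary shape with $a_c-e_c\in\{0,1\}$.
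As $b$ varies, the inverse of Construction \ref{merge} turns these two families into a marked family in $\F(e,d-1)$.

By Lemma \ref{enc}(i) again, the underlying family completes the upper part to a column-strict plane partition of shape $(a\mid e)$. A rest of path $c$ at time $s$ is a number $s<d_c$ missing from column $c$. If it is marked, add $s$ to the cell of that column holding the least original entry greater than $s$. Every SBCSPP arises exactly once in this way from its array of maxima.

The content is preserved by Construction \ref{merge}. Finally $\#U=|a|$, and
\[
\#W=|b|+r-|a|=(|b|-|e|)+\#\{c:a_c=e_c\},
\]
where $|b|-|e|$ is the number of added entries.
\end{proof}

\subsection{Descending plane partitions}
An ASM or a DPP is \emph{$m$-coloured} if each of its $-1$'s, respectively special parts, has one of the colours $u,v,w_1,\ldots,w_{m-2}$. We write $\#u$, $\#w_i$ for the number of uses of a colour.

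\begin{theorem}\label{coloured}
For every $m\ge2$ there is an explicit sign-free bijection $\Phi$ between the $m$-coloured ASMs and the $m$-coloured DPPs of rank $n$. It is compatible with $\eta_{\rm inv}+\#u$, $\#w_1,\ldots,\#w_{m-2}$, $\eta_{\rm top}$ and $\eta_{\rm bot}$.
\end{theorem}
\begin{proof}
We may assume $n\ge2$. It suffices to treat the colours $u,v,w$. For general $m$, replace every $w_i$ by $w$ and afterwards restore the indices in reading order; for $m=2$, restrict to $\#w=0$.

A $3$-coloured ASM is an element of $\CMT(1,\ldots,n)$. By \eqref{stat} it has $\eta_u=\eta_{\rm inv}+\#u$, $\eta_{X_1}=\eta_{\rm top}$ and $\eta_{X_n}=\eta_{\rm bot}$. For the last equality, note that $|M_n|-|M_{n-1}|-n=-\eta_{\rm bot}$, $u_n=\eta_{\rm bot}$ and $w_n=0$.
Corollary \ref{tspp} gives an element of $\F(a,b)$ and a tableau $Q$ of shape $(a\mid b+1)$.
Apply to $Q$ the Bender-Knuth involutions exchanging the multiplicities of $t$ and $t+1$ \cite[Section 7.10]{EC2}, for $t=n-1,n-2,\ldots,2$ in this order. Then replace each entry $t$ by $n+1-t$. The result is a column-strict plane partition with $\eta_{\rm top}$ entries $n$ and $\eta_{\rm bot}$ entries $n-1$.

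Let $d_c$ be its entry in the cell $(c,c)$ and $\ell_c$ its entry in the cell $(c+1,c)$. The inequalities between these entries are precisely the DPP conditions \eqref{dpp}.
By Lemma \ref{enc}(ii), the part weakly above the diagonal is an array $N$, with first parts $d$ and row lengths $\nu$, together with an element of $\F(\nu-1,a)$.
Lemma \ref{enc}(i), applied after deleting the top row, shows that the entries below the $\ell_c$ form an element of $\F(b,\ell-1)$.
So a $3$-coloured ASM is equivalent to a pair $(N,\ell)$ satisfying \eqref{dpp}, together with an element of
\[
\bigsqcup_{a,b}\F(\nu-1,a)\times\F(a,b)\times\F(b,\ell-1).
\]

Merge the first two families by the inverse of Construction \ref{merge}. In the resulting element of $\F(\nu-1,b)$, colour the marked rests $u$ and the others $w$.
Merge its underlying family with the third. This gives a marked family in $\F(\nu-1,\ell-1)$ with as many marks as there were coloured rests. Transfer the colours to the marks, listing rests by path and then by time, and colour the unmarked rests $v$.
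All these operations are invertible, so we obtain each element of $\F(\nu-1,\ell-1)$ with $3$-coloured rests exactly once. By Lemma \ref{enc}(ii), together with $N$ it forms a $3$-coloured DPP with row lengths $\ell$.

This DPP has $|\nu|$ nonspecial parts, $\#u=|a|+r-|\nu|$ and $\#w=|b|-|a|$, in agreement with Corollary \ref{tspp}.
Since $a_1+1\le\ell_1\le n-1$, every special part that occurs in the construction is at most $n-2$. So the parts $n$ and $n-1$ weakly above the diagonal stay in $N$, and the DPP has no others. Below the diagonal there is no $n$, and $n-1$ can occur only as $\ell_1$, which is the length of the first row of the DPP. Hence $\eta_{\rm top}$ and $\eta_{\rm bot}$ are preserved.
\end{proof}

Construction \ref{merge} applies $O(n^2)$ local rules to at most $n$ paths. Thus the bijections of Corollary \ref{tspp} and Theorems \ref{sbc} and \ref{coloured}, and their inverses, take time polynomial in $n$.

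\begin{example}\label{exdpp}
The tableau $Q$ of Example \ref{exrsk} becomes the plane partition with rows $4\,2\,2$, $3$, $2$, $1$. The image of \eqref{ex} with colour $u$ is the DPP $4\,2\,2$, with its special part coloured $u$. Both objects have $(\eta_{\rm inv},\eta_{\rm sp},\eta_{\rm top},\eta_{\rm bot})=(2,1,1,1)$.
With colour $v$, the same matrix is sent to $4\,2\,1$. So one cannot simply forget the colours.
\end{example}

\begin{theorem}\label{plain}
There is an explicit bijection $\mathrm{ASM}_n\to\mathrm{DPP}_n$ compatible with $\eta_{\rm inv}$, $\eta_{\rm sp}$, $\eta_{\rm top}$ and $\eta_{\rm bot}$.
\end{theorem}
\begin{proof}
Take $m=5$ in Theorem \ref{coloured}, and rename $w_1,w_2,w_3$ as $\bar u,\bar v,\circ$. Give a coloured object the sign $(-1)^{\#\bar u+\#\bar v}$, which $\Phi$ preserves.
On either side, let $\iota$ find the first coloured entry in reading order whose colour is not $\circ$, and change its colour by $u\leftrightarrow\bar u$ or $v\leftrightarrow\bar v$.
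This involution reverses the sign off its fixed points. The fixed points are the objects coloured entirely with $\circ$, which are positive and which we identify with $\mathrm{ASM}_n$ and $\mathrm{DPP}_n$.

Given an ASM, apply $\Phi$, and then apply $\Phi\iota\Phi^{-1}\iota$ until a fixed point of $\iota$ is reached. By the involution principle \cite{GM} this terminates and defines a bijection.
Both $\Phi$ and $\iota$ preserve
\[
(\eta_{\rm inv}+\#u+\#\bar u,\ \#\circ,\ \eta_{\rm top},\ \eta_{\rm bot}),
\]
and on the fixed points this quadruple is $(\eta_{\rm inv},\eta_{\rm sp},\eta_{\rm top},\eta_{\rm bot})$.
\end{proof}

\section{Conclusions}
We have shown that decorated monotone triangles admit a Schensted insertion. Its consequences are as follows.
\begin{itemize}
\item For strictly increasing bottom rows, the sijection of \cite{Inoue} with $n+3$ statistics is replaced by a bijection between ordinary sets, which gives a positive rule for the Schur expansion.
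\item The main identity of \cite{AF} and the expansion in \cite[Theorem 1.1]{AF2} have sign-free, polynomial-time bijective proofs.
\item So does the equality of the $m$-enumerations of ASMs and DPPs for every $m\ge2$, and the four-statistic theorem of \cite{BFZ2} is realized by a bijection $\mathrm{ASM}_n\to\mathrm{DPP}_n$.
\end{itemize}

The statement one would most like to have is the case $m=1$ without signs, and we have not proved it. The bijection of Theorem \ref{plain} relies on the involution principle, and we have no polynomial bound on its number of iterations.
It would be enough to modify $\Phi$ so that the underlying DPP depends only on the underlying ASM, and conversely. Example \ref{exdpp} shows that the present map lacks this property. A related obstruction \cite[Section 2]{AF} suggests that such a modification would have to give up the statistics $\eta_{X_t}$ with $1<t<n$.

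\begin{thebibliography}{99}
\setlength{\itemsep}{-2pt}
\bibitem{AF2} Aigner, F. \& Fischer, I. (2024). Alternating sign matrices and totally symmetric plane partitions. Algebr. Comb., 7(5), 1319-1345. arXiv:2201.13142.
\bibitem{And} Andrews, G. E. (1979). Plane partitions (III): the weak Macdonald conjecture. Invent. Math., 53, 193-225.
\bibitem{Ayyer} Ayyer, A. (2010). A natural bijection between permutations and a family of descending plane partitions. European J. Combin., 31(7), 1785-1791.
\bibitem{Peri} Balagovi\'c, M., et al. (2019). Translation functors and decomposition numbers for the periplectic Lie superalgebra $\mathfrak p(n)$. Math. Res. Lett., 26, 643-710.
\bibitem{BFZ1} Behrend, R. E., Di Francesco, P. \& Zinn-Justin, P. (2012). On the weighted enumeration of alternating sign matrices and descending plane partitions. J. Comb. Theory, Ser. A, 119(2), 331-363.
\bibitem{BFZ2} Behrend, R. E., Di Francesco, P. \& Zinn-Justin, P. (2013). A doubly-refined enumeration of alternating sign matrices and descending plane partitions. J. Comb. Theory, Ser. A, 120(2), 409-432.
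\bibitem{BR} Berele, A. \& Regev, A. (1987). Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras. Adv. Math., 64, 118-175.
\bibitem{Buch} Buch, A. S. (2002). A Littlewood-Richardson rule for the $K$-theory of Grassmannians. Acta Math., 189, 37-78.
\bibitem{FK1} Fischer, I. \& Konvalinka, M. (2020). A bijective proof of the ASM theorem, Part I: the operator formula. Electron. J. Comb., 27(3), P3.35.
\bibitem{FK2} Fischer, I. \& Konvalinka, M. (2022). A bijective proof of the ASM theorem, Part II: ASM enumeration and ASM-DPP relation. Int. Math. Res. Not., 2022(10), 7203-7230.
\bibitem{AF} Fischer, I. \& Schreier-Aigner, F. (2023). The relation between alternating sign matrices and descending plane partitions: $n+3$ pairs of equivalent statistics. Adv. Math., 413, 108831.
\bibitem{Fomin} Fomin, S. (1995). Schur operators and Knuth correspondences. J. Comb. Theory, Ser. A, 72, 277-292.
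\bibitem{FG} Fomin, S. \& Greene, C. (1998). Noncommutative Schur functions and their applications. Discrete Math., 193, 179-200.
\bibitem{Fulmek} Fulmek, M. (2018). A bijection between permutation matrices and descending plane partitions without special parts, which respects the quadruplet of statistics considered by Behrend, Di Francesco and Zinn-Justin. arXiv:1806.05381.
\bibitem{GM} Garsia, A. M. \& Milne, S. C. (1981). A Rogers-Ramanujan bijection. J. Comb. Theory, Ser. A, 31, 289-339.
\bibitem{Inoue} Inoue, T. (2026). New bijective proofs pertaining to alternating sign matrices. Electron. J. Comb., 33(1), P1.9. Section numbers refer to arXiv:2306.00413.
\bibitem{Kupe} Kuperberg, G. (1996). Another proof of the alternating-sign matrix conjecture. Int. Math. Res. Not., 1996(3), 139-150.
\bibitem{Lenart} Lenart, C. (2000). Combinatorial aspects of the $K$-theory of Grassmannians. Ann. Comb., 4, 67-82.
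\bibitem{MRR} Mills, W. H., Robbins, D. P. \& Rumsey, H. (1983). Alternating sign matrices and descending plane partitions. J. Comb. Theory, Ser. A, 34, 340-359.
\bibitem{Sch} Schlosser, M. J. (2026). A local bijection between alternating sign matrices and descending plane partitions and a Striker-Fulmek-type $q$-statistic. arXiv:2606.13653.
\bibitem{EC2} Stanley, R. P. (1999). Enumerative Combinatorics, Vol. 2. Cambridge University Press.
\bibitem{Striker} Striker, J. (2011). A direct bijection between descending plane partitions with no special parts and permutation matrices. Discrete Math., 311, 2581-2585.
\bibitem{Zeil} Zeilberger, D. (1996). Proof of the alternating sign matrix conjecture. Electron. J. Comb., 3(2), R13.
\end{thebibliography}
\end{document}
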